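\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the local limit of SVGD]{A short proof of the local limit of Stein Variational Gradient Descent for concentrated kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

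\begin{document}

\begin{abstract}
Carrillo, Skrzeczkowski and Warnett showed that mean-field Stein Variational Gradient Descent, with a plain or a weighted convolution kernel, converges to a local equation with quadratic mobility as the bandwidth vanishes. We give a shorter, self-contained proof of both of their theorems, under weaker hypotheses. It rests on one time-independent inequality: the high frequencies of the localized and mollified density are small compared with the dissipation, uniformly in the bandwidth. This inequality yields both the existence of solutions and their local limit. In the weighted case we also obtain an explicit rate of exponential decay.
\end{abstract}

\maketitle

\section{Introduction}

Stein Variational Gradient Descent (SVGD) \cite{LW} samples from a density $\rho_\infty=e^{-V}/Z$ by moving particles that interact through a positive definite kernel. Its mean-field limit \cite{LLN} is a nonlocal continuity equation which dissipates the Kullback--Leibler divergence $\KL(\rho):=\int\rho\log(\rho/\rho_\infty)$. We consider the kernels
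\[
w(x)\,k_\sigma(x-y)\,w(y),\qquad k_\sigma=\omega_\sigma\ast\omega_\sigma,\qquad \omega_\sigma(x)=\sigma^{-d}\omega(x/\sigma),\qquad w=e^{V-U}.
\]
In the \emph{weighted case} $U=\VV/2$, where $\VV\le V$ is a strictly convex quadratic polynomial. In the \emph{unweighted case} $U=V$, so that $w=1$. In terms of
\[
u:=w\rho,\qquad \A u:=\nabla u+u\,\nabla U=w\,(\nabla\rho+\rho\,\nabla V),
\]
the mean-field equation is, in both cases,
\begin{equation}\label{eq:nonlocal}
\partial_t\rho=\dv\big(u\;k_\sigma\ast\A u\big),\qquad \rho(0,\cdot)=\rho_0,
\end{equation}
and its formal limit as $\sigma\to0$ is
\begin{equation}\label{eq:local}
\partial_t\rho=\dv(u\,\A u)=\dv\big(w^2\rho^2\,\nabla(\log\rho+V)\big),\qquad \rho(0,\cdot)=\rho_0.
\end{equation}

For $w=1$ this limit was proposed by Lu, Lu and Nolen \cite{LLN}. It was established in both cases by Carrillo, Skrzeczkowski and Warnett \cite[Theorems 2.5 and 2.9]{CSW26}, and we know of no other proof. Their argument combines three commutator lemmas, space-time interpolation, dual estimates on time derivatives and the Aubin--Lions lemma. It also relies on the Stein-log-Sobolev inequality of \cite{CSW24} and on existence theorems from \cite{CSW24,LLN}. We prove both theorems without quoting any of these results. There are three ideas.

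The first is to reduce all compactness to one inequality. If $g^2=\|\omega_\sigma\ast\A u\|_2^2$ is the dissipation, $\varphi$ is a test function and $\eps>0$, then for $K$ large
\begin{equation}\label{eq:key_intro}
\big\|\mathcal F\big(\omega_\sigma\ast(\varphi u)\big)\big\|_{L^2(|\xi|>K)}\le\eps\,(1+g)\qquad\text{for all }\sigma\in(0,1].
\end{equation}
The function $\omega_\sigma\ast(\varphi u)$ is the one that occurs in the weak form of \eqref{eq:nonlocal}. Its low frequencies are bounded by the mass and converge by dominated convergence. So \eqref{eq:key_intro} gives both equicontinuity in time and strong convergence.

The second idea concerns the weighted case. There $\nabla U$ is affine, so $\A$ commutes with the multiplier $(1+\sigma^2|\xi|^2)^{-1/2}$ up to an error of order $\sigma$. It follows that $u$ itself is close to an $H^1$ function, and the test function never has to be moved out of the convolution. The same computation derives the Stein-log-Sobolev inequality from the Gaussian Poincar\'e inequality.

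The third idea is to construct solutions by a Galerkin scheme for $\log(\rho/\rho_\infty)$. The scheme changes neither the kernel nor the potential. Hence \eqref{eq:key_intro} applies to it, and a single convergence lemma serves for existence and for the limit $\sigma\to0$.

Several ingredients come from earlier work. The use of the entropy together with the factorization $k_\sigma=\omega_\sigma\ast\omega_\sigma$ goes back to Lions and Mas-Gallic \cite{LMG}; see also \cite{BE,DHPP}. The unweighted estimate, Lemma \ref{lem:B}, combines the absorption argument of \cite[Lemma 3.6]{CSW26} with the pointwise bound used for compactly supported kernels in \cite[Section 2]{DHPP}. The Fourier analysis of $u$ and the bound on $\KL$ by the $\chi^2$-divergence are from \cite{CSW24}, and \eqref{eq:ratio} is a version of \cite[Lemma C.5]{CSW26}. Compactness through Fourier tails is classical \cite{Pego}. For approximation in entropy variables and by exponential families see \cite{Jungel,Egger,BP}.

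Section \ref{sec:main} states the results. Section \ref{sec:est} proves \eqref{eq:key_intro}, Section \ref{sec:conv} proves the convergence lemma, and Section \ref{sec:proof} concludes. Appendix \ref{app:ex} contains the Galerkin scheme. Appendix \ref{app:ac} proves that the unweighted limit is absolutely continuous in $W_1$. This property is part of the statement of \cite[Theorem 2.9]{CSW26}, but the argument in \cite[Section 7, Step 5]{CSW26} is given for the weighted equation only. The proof of convergence does not use Appendix \ref{app:ac}.

\section{Main results}\label{sec:main}

Throughout, $\omega\in L^1(\Rd)$ is real and even with $\int\omega=1$, the potential $V\in C^1(\Rd)$ is non-negative, and $\rho_0$ is a probability density with $E_0:=\KL(\rho_0)<\infty$. We write $\jx=(1+|x|^2)^{1/2}$. One of the following two assumptions is always in force.

\begin{Ass}[Weighted case]\label{ass:A}
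We have $U=\VV/2$, and:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\hat\omega(\xi)\ge \mathcal D_0^{-1}(1+|\xi|^2)^{-1/2}$ for some $\mathcal D_0\geq1$;
\item $V\ge\VV$, where $\VV$ is a quadratic polynomial with $\nabla^2\VV\ge\kappa I$, $\kappa>0$.
\end{enumerate}
\end{Ass}

\begin{Ass}[Unweighted case]\label{ass:B}
We have $U=V$, and:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\omega\ge0$ and $\jx^{d/2}\omega\in L^2(\Rd)$;
\item\label{B2} $\jx\,(1+|\nabla V|)\le C\,(1+V)$.
\end{enumerate}
\end{Ass}

\begin{rem}
These hypotheses follow from \cite[Assumptions 2.1 and 2.3]{CSW26}, respectively. Only \ref{B2} needs a comment. Condition \cite[(2.7)]{CSW26} gives $(1+|x|)|\nabla V(y)|\le C_{\alpha,\beta}(1+V(x))$ for $|y|<\alpha|x|+\beta$. Apply it with $y=x$, and with a fixed $y$ such that $\nabla V(y)\neq0$, which exists because $V$ is coercive there.
\end{rem}

Let $\K$ be the set of probability densities with $\KL(\rho)\le E_0$. In the weighted case, we call $\rho\in\K$ \emph{admissible} if
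\begin{equation}\label{eq:H}
u\in L^2(\Rd),\qquad \A u\in H^{-1}(\Rd),
\end{equation}
which is the regularity class of \cite{CSW24}. In the unweighted case, every $\rho\in\K$ is called admissible. In both cases $\A u\in H^{-d-1}(\Rd)$, see Lemma \ref{lem:entropy}. Thus, for $\sigma\in[0,1]$ and with $\omega_0:=\delta_0$, we may define
\[
G:=\omega_\sigma\ast\A u,\qquad g:=\|G\|_2\in[0,\infty],\qquad\text{and, if }g<\infty,\quad J:=u\,(\omega_\sigma\ast G).
\]

\begin{dfn}
A \emph{weak solution} of \eqref{eq:nonlocal}, or of \eqref{eq:local} if $\sigma=0$, is a narrowly continuous curve $(\rho_t)_{t\ge0}$ in $\K$, admissible for a.e.\ $t$, such that $J\in L^1_{\rm loc}([0,\infty)\times\Rd)$ and, for all $t\ge0$ and $\phi\in C_c^1(\Rd)$,
\begin{gather}
\int\phi\,(\rho_t-\rho_0)=-\int_0^t\!\!\int J\cdot\nabla\phi,\label{eq:weak}\\
\KL(\rho_t)+\int_0^t g^2\dd s\le E_0.\label{eq:edi}
\end{gather}
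\end{dfn}

In the weighted case, let $\lambda_0\geq0$ be any constant such that
\begin{equation}\label{eq:lambda0}
\lambda_0\,\KL(\rho)\le\|\A u\|_{H^{-1}}^2\quad\text{for all probability densities satisfying \eqref{eq:H}.}
\end{equation}
The rate $\lambda_0$ of \cite[Theorems 2.5 and 2.7]{CSW26} is such a constant, since \eqref{eq:lambda0} is its defining inequality for $\hat k=(1+|\xi|^2)^{-1}$.

\begin{thm}\label{thm:A}
Under Assumption \ref{ass:A}, there are weak solutions $\rho^\sigma$ of \eqref{eq:nonlocal}, $\sigma\in(0,1]$, with the following property. Every sequence $\sigma\to0$ has a subsequence along which $\rho^\sigma_t\rightharpoonup\rho_t$ weakly in $L^1(\Rd)$, hence narrowly, for every $t\ge0$. The limit is a weak solution of \eqref{eq:local}, and for all $T,R>0$:
\begin{enumerate}[label=(\roman*)]
\item\label{i} for every $\psi\in C_c^1([0,T]\times\Rd)$,
\[
\int\psi_T\,\rho_T-\int\psi_0\,\rho_0=\int_0^T\!\!\int\big(\rho\,\partial_t\psi-u\,\A u\cdot\nabla\psi\big);
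\]
\item\label{ii} $\KL(\rho_T)+\int_0^T\|\A u_t\|_2^2\dd t\le\KL(\rho_0)$, so that $\A u\in L^2((0,\infty)\times\Rd)$;
\item\label{iii} $\rho\,(\jx+V+|\log\rho|)\in L^\infty(0,\infty;L^1(\Rd))$ and $u\in L^2(0,T;H^1(B_R))$;
\item\label{iv} $t\mapsto\rho_t$ is absolutely continuous on $[0,T]$ for the distance $W_1$;
\item\label{v} $u\in L^2((0,T)\times\Rd)$, and $\KL(\rho_T)\le e^{-\lambda T}\KL(\rho_0)$ with $\lambda=\max\{\lambda_0,\kappa/Z\}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:B}
Under Assumption \ref{ass:B}, all conclusions of Theorem \ref{thm:A} other than \ref{v} hold, with $u=\rho$ and $\A u=\nabla\rho+\rho\nabla V$. Moreover, the weak solution of \eqref{eq:local} is unique, so the whole family $\rho^\sigma$ converges.
\end{thm}

\begin{rem}
Apart from the exponential decay, the proof applies to \emph{every} family of weak solutions $\rho^\sigma$. The decay requires \eqref{eq:decay} below. That bound holds for the solutions we construct and, by \ref{S3} and Gr\"onwall's lemma, for all solutions with equality in \eqref{eq:edi}.
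\end{rem}

\subsection{Notation}
Integrals without a domain are over $\Rd$, and $\|\cdot\|_p$ is the norm of $L^p(\Rd)$. We set $\mathcal Ff(\xi)=\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f$ and $\|f\|_{H^s}=\|\langle\xi\rangle^s\hat f\|_2$. Constants $C$ may depend on $d$, $\omega$, $V$, $U$, $E_0$ and on a fixed test function, but not on $\sigma$. We write $\chi_R=\chi(\cdot/R)$, where $\chi$ is smooth and $\one_{B_1}\le\chi\le\one_{B_2}$. For probability densities with finite first moments, truncation and mollification in the Kantorovich--Rubinstein formula give
\begin{equation}\label{eq:W1}
W_1(\rho,\rho')=\sup\Big\{\int\phi\,(\rho-\rho'):\ \phi\in C_c^1(\Rd),\ |\nabla\phi|\le1,\ |\phi|\le\jx\Big\}.
\end{equation}
We fix a sequence $(\phi_i)_{i\ge1}$ in $C_c^\infty(\Rd)$ such that every $\phi\in C_c^1(\Rd)$ is a $C^1$ limit of members of the sequence supported in a common ball.

\section{Uniform estimates}\label{sec:est}

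Time plays no role in this section. We will use the Gibbs inequality, a consequence of Jensen's inequality: for measurable $F$ bounded from below,
\begin{equation}\label{eq:gibbs}
\int F\rho\le\KL(\rho)+\log\int e^F\rho_\infty .
\end{equation}

\begin{lem}[Entropy bounds]\label{lem:entropy}
The set $\K$ is weakly compact in $L^1(\Rd)$, and $\int\rho\,(\jx+V+|\log\rho|)\le C$ on $\K$. In the unweighted case, also $\|\rho\nabla V\|_1+\|\A u\|_{H^{-d-1}}\le C$ on $\K$.
\end{lem}

\begin{proof}
In both cases $\jx\le C(1+V)$. So $e^{-V/2}$ is integrable, and \eqref{eq:gibbs} with $F=V/2$ bounds $\int\rho V$ and $\int\rho\jx$. Since $s|\log s|\le s\log s+1$, we have $\int\rho|\log(\rho/\rho_\infty)|\le E_0+1$, which bounds $\int\rho|\log\rho|$. Compactness follows from the Dunford--Pettis theorem and the weak lower semicontinuity of $\KL$. In the unweighted case, \ref{B2} bounds $\|\rho\nabla V\|_1$, and therefore $|\widehat{\A u}|\le C\langle\xi\rangle$.
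\end{proof}

For the next lemma we recall the Gaussian Poincar\'e inequality (\cite[Proposition 4.1.1]{BGL}, after an affine change of variables): for $h\in H^1_{\rm loc}\cap L^2(e^{-\VV})$,
\begin{equation}\label{eq:poincare}
\kappa\,\inf_{c\in\R}\int|h-c|^2e^{-\VV}\le\int|\nabla h|^2e^{-\VV}.
\end{equation}

\begin{lem}[Estimates in the weighted case]\label{lem:A}
Under Assumption \ref{ass:A}, for all $\sigma\in(0,1]$ and all probability densities satisfying \eqref{eq:H}:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\|u\|_2+\|\A u\|_{H^{-1}}\le C(1+g)$;
\item\label{S2} there is $v$ with $\|v\|_{H^1}\le C(1+g)$ and $\|u-v\|_2\le C\sigma(1+g)$;
\item\label{S3} $\lambda_\sigma\KL(\rho)\le g^2$, where the best constants $\lambda_\sigma$ satisfy $\inf_\sigma\lambda_\sigma>0$ and $\liminf_{\sigma\to0}\lambda_\sigma\ge\max\{\lambda_0,\kappa/Z\}$.
\end{enumerate}
\end{lem}

\begin{proof}
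For $\ell\in(0,1]$, let $S_\ell$ be the Fourier multiplier with symbol $m_\ell=(1+\ell^2|\xi|^2)^{-1/2}$. Since $\ell m_\ell\le m_1\le m_\sigma$, assumption \ref{A1} gives
\begin{equation}\label{eq:norms}
\ell\,\|S_\ell\A u\|_2\le\|\A u\|_{H^{-1}}\le\|S_\sigma\A u\|_2\le\mathcal D_0\,g .
\end{equation}

\underline{Step 1: Smoothing.} Let $f\in L^2$ with $\A f\in H^{-1}$, and put $v=S_\ell f\in H^1$. As $\nabla U$ is affine, $\A v-S_\ell\A f$ has Fourier transform $\frac{i}{2\pi}(\nabla^2U\,\nabla m_\ell)\hat f$. Since $|\nabla m_\ell|\le\ell$,
\begin{equation}\label{eq:commute}
\|\A v\|_2\le\|S_\ell\A f\|_2+C\ell\|f\|_2 .
\end{equation}
In particular $v\nabla U\in L^2$. Integration by parts gives
\[
\|\A v\|_2^2=\|\nabla v\|_2^2+\|v\nabla U\|_2^2-\Delta U\,\|v\|_2^2,
\]
where $\Delta U$ is a constant. Also $1-m_\ell\le\ell|\xi|m_\ell$, so $\|f-v\|_2\le\ell\|\nabla v\|_2$. Altogether,
\begin{equation}\label{eq:split}
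\|v\|_{H^1}+\ell^{-1}\|f-v\|_2\le C\big(\|S_\ell\A f\|_2+\|f\|_2\big).
\end{equation}

\underline{Step 2: Proof of \ref{S1} and \ref{S2}.} Write $u=ce^{-U}+f$ with $f\perp e^{-U}$ in $L^2$. Then $\A f=\A u$. Applying \eqref{eq:poincare} to $h=e^US_\ell f$, we see that $S_\ell f$ lies within distance $\kappa^{-1/2}\|\A S_\ell f\|_2$ of the line $\R e^{-U}$. The distance of $f$ to this line is $\|f\|_2$. So \eqref{eq:commute} and \eqref{eq:split} give
\[
\|f\|_2\le\kappa^{-1/2}\|\A S_\ell f\|_2+\|f-S_\ell f\|_2\le(\kappa^{-1/2}+C\ell)\,\|S_\ell\A u\|_2+C\ell\,\|f\|_2 .
\]
For $\ell\le\ell_0$, with $\ell_0$ small, we absorb the last term and obtain
\begin{equation}\label{eq:gap}
\|f\|_2\le(\kappa^{-1/2}+C\ell)\,\|S_\ell\A u\|_2 .
\end{equation}
With $\ell=\ell_0$ and \eqref{eq:norms}, this yields $\|f\|_2\le Cg$. Since $0\le\int_{B_1}u\le\sup_{B_1}w$, integrating $ce^{-U}=u-f$ over $B_1$ gives $|c|\le C(1+g)$. This proves \ref{S1}. Now \eqref{eq:split}, applied to $u$ with $\ell=\sigma$, proves \ref{S2}.

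\smallskip
\underline{Step 3: Proof of \ref{S3}.} From $\log s\le s-1$ and $V\ge2U$ we get
\[
\KL(\rho)\le\mathrm{Var}_{\rho_\infty}(\rho/\rho_\infty)\le Z\int|\rho e^V-c|^2e^{-V}\le Z\|f\|_2^2\le Cg^2,
\]
so $\inf_\sigma\lambda_\sigma>0$. Next, for each fixed $\ell$,
\begin{equation}\label{eq:ratio}
\liminf_{\sigma\to0}\ \inf_{\xi}\ \hat\omega(\sigma\xi)/m_\ell(\xi)\ge1 .
\end{equation}
Indeed, $\hat\omega(\sigma\xi)\to1$ uniformly for $|\xi|\le\sigma^{-1/2}$, and for the other $\xi$ the ratio is at least $\ell/(\mathcal D_0\sqrt{2\sigma})$ by \ref{A1}. Hence $\|S_\ell\A u\|_2\le(1+o(1))\,g$ as $\sigma\to0$, uniformly in $\rho$. With $\ell=1$ and \eqref{eq:lambda0}, we get $\liminf\lambda_\sigma\ge\lambda_0$. With \eqref{eq:gap}, we get $\liminf\lambda_\sigma\ge Z^{-1}(\kappa^{-1/2}+C\ell)^{-2}$, and we let $\ell\to0$.
\end{proof}

In the unweighted case, \ref{B1} and a change of variables give, for every $\delta>0$,
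\begin{equation}\label{eq:tau}
\tau_\sigma(\delta):=\|\omega_\sigma\|_{L^2(|z|>\delta)}\le\delta^{-d/2}\,\big\||z|^{d/2}\omega\big\|_{L^2(|z|>\delta/\sigma)}\longrightarrow0\quad\text{as }\sigma\to0 .
\end{equation}

\begin{lem}[Estimates in the unweighted case]\label{lem:B}
Under Assumption \ref{ass:B}, fix $\varphi\in C_c^\infty(\Rd)$. For all $\sigma,\delta\in(0,1]$ and $\rho\in\K$ with $g<\infty$, the function $v=\omega_\sigma\ast\rho$ satisfies
\[
\|\varphi v\|_{H^1}\le C(1+g),\qquad \|\omega_\sigma\ast(\varphi\rho)-\varphi v\|_2\le C\big(\delta+\tau_\sigma(\delta)\big)(1+g).
\]
\end{lem}

\begin{proof}
Let $\operatorname{supp}\varphi\subset B_{R-1}$. Since $\omega_\sigma\in L^2$, both $v$ and $\nabla v=G-\omega_\sigma\ast(\rho\nabla V)$ belong to $L^2$. We split the convolutions at $|z|=1$ and at $|z|=\delta$, respectively. As $\omega,\rho\ge0$,
\begin{align*}
|\omega_\sigma\ast(\rho\nabla V)|&\le Cv+(\omega_\sigma\one_{|z|>1})\ast|\rho\nabla V|&&\text{on }B_R,\\
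|\omega_\sigma\ast(\varphi\rho)-\varphi v|&\le C\delta\,v\one_{B_R}+C\,(\omega_\sigma\one_{|z|>\delta})\ast\rho&&\text{on }\Rd.
\end{align*}
By Young's inequality and Lemma \ref{lem:entropy}, the last terms have $L^2$ norms at most $C\tau_\sigma(1)\le C$ and $C\tau_\sigma(\delta)$. So the first line gives $\|\nabla v\|_{L^2(B_R)}\le g+C+C\|v\|_{L^2(B_R)}$. Since $H^1(B_R)$ embeds compactly in $L^2(B_R)$ and $\|v\|_1=1$, we also have $\|v\|_{L^2(B_R)}\le\eps\|\nabla v\|_{L^2(B_R)}+C_\eps$ for each $\eps>0$. Therefore $\|v\|_{H^1(B_R)}\le C(1+g)$, and both claims follow.
\end{proof}

\begin{lem}[High frequencies]\label{lem:key}
For every $\varphi\in C_c^\infty(\Rd)$ and $\eps>0$ there are $K$ and $C_\eps$ such that, for all $\sigma\in(0,1]$ and all admissible $\rho$,
\begin{align}
\|\hat\omega(\sigma\,\cdot)\,\widehat{\varphi u}\|_{L^2(|\xi|>K)}&\le\eps\,(1+g),\label{eq:key}\\
\|\omega_\sigma\ast(\varphi u)\|_2&\le C_\eps+\eps g .\label{eq:sublinear}
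\end{align}
\end{lem}

\begin{proof}
Since $|\hat\omega|\le\|\omega\|_1$ and $|\widehat{\varphi u}|\le\|\varphi w\|_\infty$, \eqref{eq:key} implies \eqref{eq:sublinear}. To prove \eqref{eq:key}, assume $g<\infty$. Let $P=\omega_\sigma\ast(\varphi v)$ with $v$ from \ref{S2} in the weighted case, and $P=\varphi v$ with $v$ from Lemma \ref{lem:B} in the unweighted case. There is $\sigma_0>0$ such that, for $\sigma\le\sigma_0$,
\[
\|P\|_{H^1}\le C(1+g),\qquad \|\omega_\sigma\ast(\varphi u)-P\|_2\le\tfrac\eps2(1+g).
\]
(In the unweighted case, choose $\delta$ first and then use \eqref{eq:tau}.) As $\|\hat P\|_{L^2(|\xi|>K)}\le\|P\|_{H^1}/K$, this settles the range $\sigma\le\sigma_0$. For $\sigma\ge\sigma_0$, the left side of \eqref{eq:key} is at most
\[
C(1+g)\sup_{|\xi|>\sigma_0K}|\hat\omega(\xi)|\qquad\text{or}\qquad C\sigma_0^{-d/2}\|\hat\omega\|_{L^2(|\xi|>\sigma_0K)},
\]
in the weighted case by \ref{S1} and in the unweighted case, respectively. Both factors involving $\hat\omega$ tend to $0$ as $K\to\infty$, by the Riemann--Lebesgue lemma and by \ref{B1}.
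\end{proof}

\section{Weak convergences}\label{sec:conv}

The following lemma treats both cases. It will be used with $\sigma_n\to0$ and with $\sigma_n$ constant. Note that $\int J\cdot\nabla\phi=\int\omega_\sigma\ast(u\nabla\phi)\cdot G$, because $\omega$ is even.

\begin{lem}[Convergence]\label{lem:conv}
Let $\sigma_n\in(0,1]$ converge to $\sigma\in[0,1]$. Let $\rho^n$ be narrowly continuous curves in $\K$, admissible for a.e.\ $t$, which satisfy \eqref{eq:edi} with bandwidth $\sigma_n$. Suppose that for all $i\geq1$ and $t\geq0$
\begin{equation}\label{eq:approx}
\int\phi_i\,(\rho^n_t-\rho_0)+I_i^n(t)\to0,\qquad\text{where}\quad I_i^n(t):=\int_0^t\!\!\int\omega_{\sigma_n}\ast(u^n\nabla\phi_i)\cdot G^n .
\end{equation}
Then, along a subsequence, $\rho^n_t\rightharpoonup\rho_t$ in $L^1(\Rd)$ for all $t\ge0$, where $\rho$ is a weak solution with bandwidth $\sigma$. In the weighted case $u\in L^2((0,T)\times\Rd)$ for all $T$.
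\end{lem}

\begin{proof}
\underline{Step 1: Convergence at every time.} By \eqref{eq:sublinear} and \eqref{eq:edi}, for $s<t$ and $\eps>0$,
\[
|I_i^n(t)-I_i^n(s)|\le\int_s^t(C_\eps+\eps g^n)\,g^n\le C_\eps\sqrt{E_0(t-s)}+\eps E_0 .
\]
By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which every $I^n_i$ converges locally uniformly. Then $\int\phi_i\rho^n_t$ converges to a continuous function of $t$. The set $\K$ is weakly compact and the $\phi_i$ separate its points. Hence $\rho^n_t\rightharpoonup\rho_t\in\K$ for all $t$, and $t\mapsto\rho_t$ is weakly continuous.

\smallskip
\underline{Step 2: Strong convergence.} Let $\varphi\in C_c^\infty(\Rd)$. The functions $\hat\omega(\sigma_n\xi)\,\widehat{\varphi u^n_t}(\xi)$ are uniformly bounded, and they converge for every $(t,\xi)$ by Step 1. So they converge in $L^2((0,T)\times B_K)$ for every $K$. By \eqref{eq:key} and \eqref{eq:edi}, their $L^2$ norms on $(0,T)\times\{|\xi|>K\}$ tend to $0$ as $K\to\infty$, uniformly in $n$. By Plancherel's theorem,
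\begin{equation}\label{eq:strong}
\omega_{\sigma_n}\ast(\varphi u^n)\to\omega_\sigma\ast(\varphi u)\quad\text{in }L^2((0,T)\times\Rd).
\end{equation}

\underline{Step 3: Passage to the limit.} By Step 1, $u^n\to u$ and $\A u^n\to\A u$ as distributions on $(0,T)\times\Rd$. In the weighted case, \ref{S1} and \eqref{eq:edi} bound these sequences in $L^2(0,T;L^2)$ and $L^2(0,T;H^{-1})$. The limits lie in the same spaces, so $\rho_t$ is admissible for a.e.\ $t$. Using Lemma \ref{lem:entropy} in the unweighted case, we get $\A u^n\rightharpoonup\A u$ in $L^2(0,T;H^{-d-1})$ in both cases. For a test function $\Psi$ we have $\omega_{\sigma_n}\ast\Psi\to\omega_\sigma\ast\Psi$ in $L^2(0,T;H^{d+1})$. Hence $G^n\to G$ as distributions and, by \eqref{eq:edi}, weakly in $L^2((0,T)\times\Rd)$.

Now \eqref{eq:edi} for $\rho$ follows by lower semicontinuity. The flux $J$ is locally integrable: $u\in L^2_{\rm loc}$ in the weighted case and, by \eqref{eq:strong}, if $\sigma=0$; in the remaining case $\omega_\sigma\ast G\in L^2(0,T;L^\infty)$. Finally, $I^n_i(t)$ pairs a strongly and a weakly convergent sequence. So \eqref{eq:approx} gives \eqref{eq:weak} for every $\phi_i$, and by density for every $\phi\in C_c^1(\Rd)$.
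\end{proof}

\section{Proof of Theorem \ref{thm:A} and Theorem \ref{thm:B}}\label{sec:proof}

\underline{Step 1: The limit equation and the dissipation inequality.} Take the solutions $\rho^\sigma$ of Lemma \ref{lem:ex}. For them the left side of \eqref{eq:approx} vanishes. So Lemma \ref{lem:conv} gives the convergent subsequence, whose limit $\rho$ is a weak solution of \eqref{eq:local}. Claim \ref{ii} is \eqref{eq:edi}. Claim \ref{i} follows from \eqref{eq:weak} for products $\psi=\alpha(t)\phi(x)$, and then in general by linearity and density.

\smallskip
\underline{Step 2: Regularity.} The first part of \ref{iii} is Lemma \ref{lem:entropy}. Moreover, $e^Uu$ belongs to $L^\infty(0,T;L^1(B_R))$ and its gradient $e^U\A u$ belongs to $L^2((0,T)\times B_R)$. The Poincar\'e inequality on $B_R$ gives the second part. This step applies to every weak solution of \eqref{eq:local}.

\smallskip
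\underline{Step 3: Exponential decay.} In the weighted case $u\in L^2((0,T)\times\Rd)$ by Lemma \ref{lem:conv}, and Lemma \ref{lem:ex} gives
\begin{equation}\label{eq:decay}
\KL(\rho^\sigma_t)\le e^{-\lambda_\sigma t}E_0\qquad\text{for all }t\ge0.
\end{equation}
Now \ref{v} follows from \ref{S3} and the lower semicontinuity of $\KL$.

\smallskip
\underline{Step 4: Absolute continuity.} In the weighted case $J=u\,\A u\in L^1((0,T)\times\Rd)$. By \eqref{eq:weak} and \eqref{eq:W1}, $W_1(\rho_s,\rho_t)\le\int_s^t\|J_r\|_1\dd r$, which is \ref{iv}. In the unweighted case \ref{iv} is Lemma \ref{lem:ac}, and uniqueness is Lemma \ref{lem:comp} with $\alpha=1$. \hfill$\Box$

\appendix

\section{Existence of weak solutions}\label{app:ex}

\begin{lem}\label{lem:ex}
For every $\sigma\in(0,1]$, equation \eqref{eq:nonlocal} has a weak solution $\rho^\sigma$. In the weighted case it can be chosen to satisfy \eqref{eq:decay}.
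\end{lem}

\begin{proof}
\underline{Step 1: The scheme.} Fix $n$ and write $\phi=(\phi_1,\dots,\phi_n)$. For $c\in\R^n$ let
\[
\Lambda(c)=\log\int e^{c\cdot\phi}\rho_\infty,\qquad \rho^{(c)}=e^{c\cdot\phi-\Lambda(c)}\rho_\infty,\qquad u^{(c)}=w\rho^{(c)}=Z^{-1}e^{c\cdot\phi-\Lambda(c)-U}.
\]
Then $\Lambda$ is smooth and convex, and
\[
\nabla\Lambda(c)=\int\phi\,\rho^{(c)},\qquad \KL(\rho^{(c)})=c\cdot\nabla\Lambda(c)-\Lambda(c),\qquad \A u^{(c)}=u^{(c)}\,\nabla(c\cdot\phi).
\]
In the weighted case $u^{(c)}$ is a Schwartz function, so \eqref{eq:H} holds. The matrix
\[
M_{ij}(c)=\int\omega_\sigma\ast(u^{(c)}\nabla\phi_i)\cdot\omega_\sigma\ast(u^{(c)}\nabla\phi_j)
\]
is smooth in $c$, and $c\cdot M(c)c=g^2$. We solve the ordinary differential equation
\begin{equation}\label{eq:ode}
\frac{\mathrm d}{\mathrm dt}\Big(\nabla\Lambda(c)+\frac{c}{n^2}\Big)=-M(c)\,c-\frac cn .
\end{equation}
It is locally well posed because $\nabla^2\Lambda+n^{-2}I$ is invertible. As $c(0)$ we take the maximizer of the strongly concave function $c\cdot\int\phi\rho_0-\Lambda(c)-|c|^2/(2n^2)$. It satisfies
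\begin{equation}\label{eq:init}
\nabla\Lambda(c(0))+\frac{c(0)}{n^2}=\int\phi\,\rho_0 .
\end{equation}

\underline{Step 2: The entropy identity.} Put $\rho^n_t=\rho^{(c(t))}$ and $E(t)=\KL(\rho^n_t)+|c(t)|^2/(2n^2)$. By \eqref{eq:init}, the maximal value in Step 1 equals $E(0)$. So $E(0)\le E_0$ by \eqref{eq:gibbs}. Multiplying \eqref{eq:ode} by $c$ gives
\[
E'=-g^2-|c|^2/n .
\]
Hence $|c|\le n\sqrt{2E_0}$, the solution is global, $\int_0^\infty|c|^2\dd t\le nE_0$, and $\rho^n$ satisfies \eqref{eq:edi}. In the weighted case, \ref{S3} gives $E'\le-\lambda_\sigma E$ once $2n\ge\lambda_\sigma$. Then $\rho^n$ also satisfies \eqref{eq:decay}.

\smallskip
\underline{Step 3: The limit $n\to\infty$.} Integrate \eqref{eq:ode} and use \eqref{eq:init}. For $i\le n$,
\[
\Big|\int\phi_i\,(\rho^n_t-\rho_0)+I^n_i(t)\Big|=\Big|\frac{c_i(t)}{n^2}+\frac1n\int_0^tc_i\dd s\Big|\le\frac{\sqrt{2E_0}}{n}+\sqrt{\frac{tE_0}{n}}\longrightarrow0 .
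\]
Lemma \ref{lem:conv} with $\sigma_n=\sigma$ yields the solution, and \eqref{eq:decay} passes to the limit by lower semicontinuity.
\end{proof}

\section{Absolute continuity in the unweighted case}\label{app:ac}

Here Assumption \ref{ass:B} holds and $\sigma=0$, so $G=\nabla\rho+\rho\nabla V$ and $J=\rho\,G$. We control $\rho$ in $L^2$ only locally, so we do not know that $J$ is integrable on $\Rd$. We use instead the one-sided bound $\partial_t\rho\ge-\rho/t$. As observed by B\'enilan and Crandall \cite{BC}, such a bound follows from homogeneity and a comparison principle. We prove the latter by a Kato-type inequality, justified with a commutator formula as in \cite{CET}, and by the classical cut-off argument for Liouville theorems on spaces of finite volume.

\begin{lem}[Comparison]\label{lem:comp}
If $\rho$ and $\rho'$ are weak solutions of \eqref{eq:local}, then $\rho_T\le\alpha\rho'_{\alpha T}$ for all $T>0$ and $\alpha\ge1$.
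\end{lem}

\begin{proof}
The curve $\tilde\rho_t=\alpha\rho'_{\alpha t}$ solves $\partial_t\tilde\rho=\dv(\tilde\rho\,\tilde G)$ with datum $\alpha\rho_0$, where $\tilde G=\nabla\tilde\rho+\tilde\rho\nabla V$ is square integrable. By Step 2 of Section \ref{sec:proof}, $\rho$ and $\tilde\rho$ belong to $L^2(0,T;H^1_{\rm loc})$. Put $\mu=\min\{\rho,\tilde\rho\}$.

\smallskip
\underline{Step 1: $\mu$ is a supersolution.} We claim that for $0\le\phi\in C_c^1(\Rd)$,
\begin{equation}\label{eq:kato}
\int\phi\,(\mu_T-\rho_0)\ge-\int_0^T\!\!\int\mu\,(\nabla\mu+\mu\nabla V)\cdot\nabla\phi .
\end{equation}
Take $R$ so large that $B_R$ contains $\operatorname{supp}\phi$ and has positive mass for every element of $\K$. Let $\eta$ be the probability density proportional to $e^{-\jx}$, and write $f^\delta=f\ast\delta^{-d}\eta(\cdot/\delta)$. The functions $a=(\chi_R\rho)^\delta$ and $b=(\chi_R\tilde\rho)^\delta$ are positive, with $|\nabla a|\le a/\delta$ and $|\nabla b|\le b/\delta$. Writing $[f]=f(\cdot-\delta y)-f(\cdot-\delta z)$, we have
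\[
\partial_ta=\dv(aG^\delta+r)-(J\cdot\nabla\chi_R)^\delta,\qquad r=\frac12\iint[\chi_R\rho]\,[G]\,\eta(y)\eta(z)\dd y\dd z .
\]
In $L^2((0,T)\times\Rd)$, the norm of $[\chi_R\rho]$ is $O(\delta|y-z|)$, while that of $[G]$ is bounded and tends to $0$. So $r=o(\delta)$ in $L^1((0,T)\times\Rd)$. Also $(J\cdot\nabla\chi_R)^\delta\to0$ in $L^1((0,T)\times B_R)$. The same holds for $b$.

For $\eps\in(0,1)$ let $N=\sqrt{(a-b)^2+\eps^2(a+b)^2}$ and $F(a,b)=\frac12(a+b-N)$. The derivatives $F_a,F_b$ are bounded uniformly in $\eps$, and
\[
\nabla_x F_a=-\frac{2\eps^2b}{N^3}(b\nabla a-a\nabla b),\qquad \nabla_x F_b=\frac{2\eps^2a}{N^3}(b\nabla a-a\nabla b).
\]
These gradients are bounded by $C_\eps/\delta$. Testing the equations for $a$ and $b$ with $\phi F_a$ and $\phi F_b$ therefore gives, as $\delta\to0$,
\begin{align*}
\int\phi\,F(a,b)\,\Big|_{t=0}^{t=T}={}&-\int_0^T\!\!\int(aF_aG^\delta+bF_b\tilde G^\delta)\cdot\nabla\phi\\
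&+\int_0^T\!\!\int\phi\,\frac{2\eps^2ab}{N^3}(b\nabla a-a\nabla b)\cdot(G^\delta-\tilde G^\delta)+o(1).
\end{align*}
We have $(a,b)\to(\rho,\tilde\rho)$ in $L^2(0,T;H^1(B_R))$, and in $L^1(B_R)$ at each time. The coefficients $ab^2/N^3$ and $a^2b/N^3$ are bounded, and continuous away from the origin. The gradients of $\rho,\tilde\rho$ vanish a.e.\ on $\{\rho=\tilde\rho=0\}$. So the identity passes to the limit, and holds with $(\rho,\tilde\rho,G,\tilde G)$ in place of $(a,b,G^\delta,\tilde G^\delta)$. For these functions $b\nabla a-a\nabla b=b(G-\tilde G)+(b-a)\tilde G$, so the last integrand is at least
\[
-\phi\;\frac{2\eps^2ab\,|a-b|}{N^3}\;|\tilde G|\,|G-\tilde G| .
\]
The fraction is at most $1$ and tends to $0$ pointwise as $\eps\to0$. Moreover, $F\to\mu$ and $aF_aG+bF_b\tilde G\to\mu(\nabla\mu+\mu\nabla V)$ a.e. Dominated convergence proves \eqref{eq:kato}.

\smallskip
\underline{Step 2: $\mu$ loses no mass.} Put $p=e^{2V}\int_0^T\mu^2\dd t\in W^{1,1}_{\rm loc}$. Then \eqref{eq:kato} says that $\dv(e^{-2V}\nabla p)\le2(\mu_T-\rho_0)$, that is,
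\[
\Delta p\le q:=2\nabla V\cdot\nabla p+2e^{2V}(\mu_T-\rho_0)\in L^1_{\rm loc}.
\]
Let $p_j,q_j$ be the convolutions of $p,q$ with standard compactly supported mollifiers. Then
\[
\dv(e^{-2V}\nabla p_j)\le e^{-2V}(q_j-2\nabla V\cdot\nabla p_j)\longrightarrow2(\mu_T-\rho_0)\quad\text{in }L^1_{\rm loc}.
\]
For any $\eps,R>0$, with $X=\chi_R\nabla p_j/(1+\eps p_j)$,
\[
\int\frac{\chi_R^2}{1+\eps p_j}\,\dv(e^{-2V}\nabla p_j)=\int e^{-2V}\big(\eps|X|^2-2X\cdot\nabla\chi_R\big)\ge-\frac1\eps\int e^{-2V}|\nabla\chi_R|^2 .
\]
Let $j\to\infty$, then $R\to\infty$, then $\eps\to0$. We find $\int\mu_T\ge\int\rho_0=\int\rho_T$. Since $\mu_T\le\rho_T$, this forces $\mu_T=\rho_T$.
\end{proof}

\begin{lem}\label{lem:ac}
The weak solution of \eqref{eq:local} is absolutely continuous in $W_1$ on every interval $[0,T]$.
\end{lem}

\begin{proof}
Let $Y=(1+V)/\jx$. By \ref{B2}, $|\nabla V|\le CY$ and $|\nabla\log Y|\le C/\jx$.

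\smallskip
\underline{Step 1: The region $\{Y\le L\}$.} Let $L\ge1$. Since $\log Y$ is Lipschitz, there is $C_1\geq1$, independent of $L$, such that $|\nabla V|\le C_1L$ on every cube $Q$ of side $\ell\le1$ that meets $\{Y\le L\}$. By the Poincar\'e inequality on $Q$, for a.e.\ $t$,
\[
\|\rho\|_{L^2(Q)}\le\ell\,\|G\|_{L^2(Q)}+C_1L\ell\,\|\rho\|_{L^2(Q)}+\ell^{-d/2}\int_Q\rho .
\]
Choose $\ell=1/(2C_1L)$, absorb the middle term, square, and sum over the cubes of a grid. This gives
\begin{equation}\label{eq:inner}
\|\rho\|_{L^2(Y\le L)}\le C\,(g+L^{d/2}).
\end{equation}

\underline{Step 2: A moving cut-off.} By Lemma \ref{lem:comp}, $t\mapsto t\rho_t$ is non-decreasing. So $\nu_t:=\dv J_t+\rho_t/t$ is a non-negative Radon measure for a.e.\ $t$. Let $\theta$ be smooth and non-increasing, with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. Put
\[
L(t)=(T/t)^{1/(2d)},\qquad \Theta_t=\theta\big(Y/L(t)\big),\qquad \Phi_t=\jx\,(1-\Theta_t)\le\frac{1+V}{L(t)} .
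\]
For $\phi$ as in \eqref{eq:W1} we have $|\nabla(\phi\Theta_t)|\le C$ and $|\phi(1-\Theta_t)|\le\Phi_t$. Therefore
\[
\Big|\int J_t\cdot\nabla\phi\Big|\le f(t):=C\int_{Y\le2L(t)}|J_t|+\frac1t\int\Phi_t\,\rho_t+\int\Phi_t\dd\nu_t ,
\]
and $W_1(\rho_s,\rho_t)\le\int_s^tf$. It remains to show that $f\in L^1(0,T)$. By \eqref{eq:inner}, the first term is at most $Cg\,(g+(T/t)^{1/4})$. By Lemma \ref{lem:entropy}, the second is at most $C/(tL(t))$. Both are integrable. For the third, test the equation with $\chi_R\Phi$, which vanishes for small $t$ and is non-decreasing in $t$:
\[
\int_0^T\!\!\int\chi_R\Phi_t\dd\nu_t\dd t\le\int\Phi_T\,\rho_T+\int_0^T\frac1t\int\Phi_t\,\rho_t\dd t<\infty .
\]
Fatou's lemma, as $R\to\infty$, finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux.
\newblock {\em Analysis and Geometry of Markov Diffusion Operators}.
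\newblock Springer, 2014.

\bibitem{BC} P.~B\'enilan and M.~G. Crandall.
\newblock Regularizing effects of homogeneous evolution equations.
\newblock In {\em Contributions to Analysis and Geometry}, pages 23--39. Johns Hopkins Univ. Press, 1981.

\bibitem{BP} D.~Brigo and G.~Pistone.
\newblock Optimal approximations of the Fokker--Planck--Kolmogorov equation: projection, maximum likelihood eigenfunctions and Galerkin methods.
\newblock arXiv:1603.04348, 2016.

\bibitem{BE} M.~Burger and A.~Esposito.
\newblock Porous medium equation and cross-diffusion systems as limit of nonlocal interaction.
\newblock arXiv:2202.05030, 2022.

\bibitem{CSW24} J.~A. Carrillo, J.~Skrzeczkowski, and J.~Warnett.
\newblock The Stein-log-Sobolev inequality and the exponential rate of convergence for the continuous Stein variational gradient descent method.
\newblock arXiv:2412.10295, 2024.

\bibitem{CSW26} J.~A. Carrillo, J.~Skrzeczkowski, and J.~Warnett.
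\newblock Stein Variational Gradient Descent dynamics for highly concentrated kernels.
\newblock arXiv:2605.03627, 2026.

\bibitem{CET} P.~Constantin, W.~E, and E.~S. Titi.
\newblock Onsager's conjecture on the energy conservation for solutions of Euler's equation.
\newblock {\em Comm. Math. Phys.}, 165:207--209, 1994.

\bibitem{DHPP} M.~Doumic, S.~Hecht, B.~Perthame, and D.~Peurichard.
\newblock Multispecies cross-diffusions: from a nonlocal mean-field to a porous medium system without self-diffusion.
\newblock arXiv:2306.01777, 2023.

\bibitem{Egger} H.~Egger.
\newblock Structure preserving approximation of dissipative evolution problems.
\newblock arXiv:1804.08648, 2018.

\bibitem{Jungel} A.~J\"ungel.
\newblock The boundedness-by-entropy method for cross-diffusion systems.
\newblock {\em Nonlinearity}, 28:1963--2001, 2015.

\bibitem{LMG} P.-L. Lions and S.~Mas-Gallic.
\newblock Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires.
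\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 332:369--376, 2001.

\bibitem{LW} Q.~Liu and D.~Wang.
\newblock Stein variational gradient descent: a general purpose Bayesian inference algorithm.
\newblock In {\em Advances in Neural Information Processing Systems 29}, 2016.

\bibitem{LLN} J.~Lu, Y.~Lu, and J.~Nolen.
\newblock Scaling limit of the Stein variational gradient descent: the mean field regime.
\newblock {\em SIAM J. Math. Anal.}, 51:648--671, 2019.

\bibitem{Pego} R.~L. Pego.
\newblock Compactness in $L^2$ and the Fourier transform.
\newblock {\em Proc. Amer. Math. Soc.}, 95:252--254, 1985.

\end{thebibliography}

\end{document}
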